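\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\D}{\mathsf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The noncommutative Noether problem for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the noncommutative Noether problem of Alev and Dumas for the regular representation of a finite abelian group over any field of characteristic zero. The invariants form a Weyl skew field if and only if the commutative invariants are rational. In particular, the answer over $\QQ$ is negative for the cyclic groups of orders $8$ and $47$. We deduce this from the classification of the skew fields of differential operators on algebraic tori up to stable isomorphism. We also show that the skew field of differential operators on any smooth projective variety determines its $R$-equivalence classes over all extensions of the ground field.
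\end{abstract}

\maketitle

\section{Introduction}
We work over an arbitrary field $k$ of characteristic zero. Varieties are geometrically integral, and isomorphisms of skew fields are $k$-linear. Let $A_n(k)$ be the Weyl algebra, that is, the ring of differential operators on $V=k^n$ with polynomial coefficients. Its skew field of fractions $\D_n(k)$ is the \emph{Weyl skew field}.

A finite subgroup $G\subset GL(V)$ acts on the field $k(V)$ and on $\D_n(k)$. The classical Noether problem asks whether $k(V)^G$ is rational, that is, purely transcendental over $k$. The \emph{noncommutative Noether problem} of Alev and Dumas \cite{AD} asks whether $\D_n(k)^G$ is a Weyl skew field over $k$ or over a purely transcendental extension of $k$.

For a skew field $Q$ over $k$ and $m,c\geq 0$ set
$$Q_{m,c}=\Frac\bigl(Q\otimes_k A_m(k)\otimes_k k[z_1,\ldots,z_c]\bigr).$$
We call $Q$ and $Q'$ \emph{stably isomorphic} if $Q_{m,c}\simeq Q'_{m',c'}$ for some $m,c,m',c'$. We call $Q$ \emph{stably Weyl} if it is stably isomorphic to $k$.

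If $G$ is abelian and $k$ is algebraically closed, then both problems have a positive answer. Over other fields the classical answer depends on the arithmetic of $k$. We prove that the noncommutative answer depends on it in exactly the same way.

\begin{theorem}\label{main1}
Let $G$ be a finite abelian group of order $n$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] For the regular representation of $G$ one has $\D_n(k)^G\simeq \D_n(k)$.
\item[(ii)] The skew field $\D_{\dim V}(k)^G$ is stably Weyl for some faithful representation $V$ of $G$.
\item[(iii)] The skew field $\D_{\dim V}(k)^G$ is stably Weyl for every faithful representation $V$ of $G$.
\item[(iv)] The field $k(x_g\mid g\in G)^G$ is rational over $k$.
\end{itemize}
\end{theorem}

Condition (iv) was decided for all $G$ and $k$ by Lenstra \cite{Le}, after work of Swan \cite{Sw}, Voskresenskii (see \cite{Vo}) and Endo and Miyata \cite{EM}. Thus Theorem \ref{main1} gives an explicit answer. For cyclic groups over $\QQ$ it is written out in Corollary \ref{cyclic}. We also obtain a negative answer for a representation of dimension $4$, which is the smallest possible dimension (Example \ref{eight}).

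Alev and Dumas \cite{AD} gave a positive answer to their question in dimension at most two and for sums of one dimensional representations. Symmetric groups were treated in \cite{FMO}, as a step towards the Gelfand-Kirillov conjecture for finite $W$-algebras of type $A$, and complex reflection groups in \cite{EFOS}. Futorny and Schwarz \cite{FS} proved that the rationality of $k(V)^G$ always implies a positive answer, which is the implication (iv)$\Rightarrow$(i) above. They asked for a linear action for which the converse fails. By Theorem \ref{main1}, the regular representation of an abelian group is never such an action.

The closest earlier result in the opposite direction is due to Tikaradze \cite{Ti}. He showed that a positive answer over $\mathbb C$ forces the commutative invariants to be stably rational over algebraically closed fields of large characteristic, and so obtained counterexamples. Like Premet's work on the Gelfand-Kirillov conjecture \cite{Pr}, his proof uses reduction modulo large primes. The resulting condition holds for every abelian group. For $\Z/8$ the commutative invariants of the regular representation are even rational over every finite field of odd characteristic \cite{Le}. To our knowledge, no negative answer was known for an abelian group.

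Our arguments stay in characteristic zero. For a variety $X$ let $\D(X)$ be the skew field of fractions of the ring of differential operators on $k(X)$. Then $\D_n(k)^G\simeq\D(V/G)$, so the question is how much of $X$ can be recovered from $\D(X)$. The next statement collects Theorem \ref{tori}, Theorem \ref{Requiv} and Corollary \ref{unramified}.

\begin{theorem}\label{main2}
Let $X$ and $Y$ be smooth projective varieties over $k$.
\begin{itemize}
\item[(i)] Suppose that $X$ and $Y$ are stably birational to algebraic tori. Then $\D(X)$ and $\D(Y)$ are stably isomorphic if and only if $X$ and $Y$ are stably birational.
\item[(ii)] For arbitrary $X$ and $Y$, a stable isomorphism between $\D(X)$ and $\D(Y)$ yields rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$. They induce mutually inverse bijections between $X(K)/R$ and $Y(K)/R$ for every field extension $K/k$.
\item[(iii)] If $\D(X)$ is stably Weyl, then $X(K)/R$ has exactly one element for every $K/k$, and all unramified cohomology classes of $k(X)$ come from $k$.
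\end{itemize}
\end{theorem}

For (i) we develop divisors on rings of differential operators far enough to imitate the commutative argument of Swan and Voskresenskii. That argument starts from the fact that birational varieties have a common open subset. Our substitute for this fact is Proposition \ref{change}. The proof of (ii) uses leading terms and Newton polygons. Leading terms were used to exclude Weyl presentations of enveloping skew fields by Malcolmson \cite{Ma} and Gavrish \cite{Ga}. For varieties outside the scope of (i) we do not prove that a stably Weyl $\D(X)$ forces $X$ to be stably rational.

\section{Preliminaries}

\subsection{Skew fields of differential operators}
Let $F=k(X)$, and let $\partial_1,\ldots,\partial_n$ be the partial derivatives with respect to a transcendence basis of $F$. The ring of differential operators on $F$ is the Noetherian domain $F[\partial_1,\ldots,\partial_n]$, and $\D(X)$ is its skew field of fractions. We have $\D(\mathbb A^n)=\D_n(k)$ and $\D(X)_{m,c}=\D(X\times\mathbb A^m)_{0,c}$. Hence stably birational varieties have stably isomorphic skew fields.

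\begin{lemma}[\cite{FS}]\label{invariants}
If $G\subset GL(V)$ is finite, then $\D(V)^G\simeq\D(V/G)$.
\end{lemma}

\begin{proof}
Let $F=k(V)$ and choose the transcendence basis in $F^G$. The $\partial_i$ are then $G$-invariant, and together with $F^G$ they generate a copy $Q$ of $\D(V/G)$. The subspace $FQ\simeq F\otimes_{F^G}Q$ has finite right dimension over $Q$ and is a left module over $F[\partial_1,\ldots,\partial_n]$. Every nonzero operator acts on it injectively, hence bijectively. Therefore $\D(V)=F\otimes_{F^G}Q$, where $G$ acts on the first factor.
\end{proof}

\subsection{Skew polynomials}
All modules are left modules. For a skew field $E$ we write $E^{\ab}$ for the abelianization of $E^\times$, and $\bar a$ for the class of $a\in E^\times$.

Let $\delta$ be a derivation of $E$, let $R=E[y;\delta]$, and let $E(y;\delta)=\Frac R$. Let $S$ be the set of isomorphism classes of simple $R$-modules. For $0\neq f\in R$ denote by $\lc f\in E^\times$ its leading coefficient. Denote by $\kappa(f)\in\Z[S]$ the sum of the composition factors of $R/Rf$. We have $\lc(fg)=\lc f\cdot\lc g$. Since $Rg/Rfg\simeq R/Rf$, we also have $\kappa(fg)=\kappa(f)+\kappa(g)$. So both maps extend to homomorphisms on $E(y;\delta)^\times$.

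Results of the following kind are known; compare \cite{Co} and \cite[Section 5]{HW}. We include the short proof.

\begin{lemma}\label{ore}
The map $(\lc,\kappa):E(y;\delta)^{\ab}\to E^{\ab}\times\Z[S]$ is an isomorphism. In particular, if all coefficients of $\kappa(q)$ are nonnegative, then $\bar q=\bar f$ for some $f\in R$.
\end{lemma}

\begin{proof}
Every simple module has the form $R/Rf$ with $f$ monic and irreducible. This gives surjectivity, and it shows that the second assertion follows from the first.

For injectivity it suffices to prove that $\bar f=\bar g$ whenever $f,g\in R$ satisfy $\lc f=\lc g$ and $\kappa(f)=\kappa(g)$. Such polynomials have the same degree, and we use induction on it. We may assume that they are monic and of positive degree. If they are reducible, write them as products of monic irreducible polynomials. The factors can be matched so that their values of $\kappa$ agree, and the induction hypothesis applies.

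If they are irreducible, take an isomorphism $R/Rf\to R/Rg$. It sends $1$ to the class of some $u\neq0$ with $\deg u<\deg g$. Then $fu=vg$ for some $v\in R$. It follows that $\lc u=\lc v$ and $\kappa(u)=\kappa(v)$. By induction $\bar u=\bar v$, and so $\bar f=\bar g$.
\end{proof}

\section{Divisors of toral algebras}
In this section $L$ is a field of characteristic zero.

\subsection{The divisor group}

\begin{definition}
A \emph{toral algebra} is an iterated skew polynomial ring
$$B=L[x_1^{\pm1},\ldots,x_n^{\pm1}][y_1,\ldots,y_r],\qquad n\geq1,\ r\geq0,$$
in which $[y_i,y_j]=0$ and $[y_j,x_i]\in Lx_i$ for all $i,j$.
\end{definition}

The ring of differential operators on a split torus is toral, with $y_j=x_j\,\partial/\partial x_j$. If $B$ is toral, then so is the polynomial ring $B[t]$ in a central variable.

Let $B$ be toral and put $Q=\Frac B$. The span $W$ of the elements $1$, $x_i^{\pm1}$, $y_j$ is closed under commutators and generates $B$. Hence the theory of Hilbert polynomials applies \cite[Chapter 7]{KL}. Namely, let $N$ be a module generated by a finite dimensional subspace $N_0$. Then $\dim W^pN_0$ is a polynomial in $p$ for large $p$, and its degree is the Gelfand-Kirillov dimension $d(N)$. For $j\geq d(N)$ write its coefficient at $p^j$ as $e_j(N)/j!$. The number $e_j(N)$ is a nonnegative integer independent of $N_0$. It is additive on short exact sequences of modules of dimension at most $j$.

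Put $d=d(B)=n+r$. A finitely generated module $N$ is torsion if and only if $d(N)\leq d-1$. We call $N$ \emph{negligible} if $d(N)\leq d-2$. Consider the quotient of the category of finitely generated torsion modules by the subcategory of negligible ones. The additivity of $e_{d-1}$ shows that all its objects have finite length. Let $\Sigma(B)$ be the set of isomorphism classes of its simple objects, and let
$$\Div B=\Z[\Sigma(B)]$$
be its Grothendieck group. This is the usual way of attaching divisors to modules over noncommutative rings; compare \cite{Ch}. We denote the class of $N$ by $[N]$ and order $\Div B$ coefficientwise.

A finitely generated torsion module is \emph{critical} if it is not negligible but all its proper quotients are. We will use the following immediate properties.
\begin{itemize}
\item A nonzero submodule of a critical module is critical and has the same class.
\item Every finitely generated torsion module has a finite filtration whose factors are critical or negligible.
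\item The classes of critical modules are exactly the elements of $\Sigma(B)$. Two critical modules have the same class if and only if they have isomorphic nonzero submodules.
\end{itemize}

The map $b\mapsto[B/Bb]$ extends to a homomorphism $Q^\times\to\Div B$, which factors through $Q^{\ab}$. We write it as
$$\dv_B q=\sum_{s\in\Sigma(B)}\nu_s(q)\,s .$$
If $q=b^{-1}a$ with $a,b\in B$, then $Ba=Bbq$ lies in $B\cap Bq$ and $Bq/Ba\simeq B/Bb$. Therefore
\begin{equation}\label{divformula}
\dv_B q=[B/(B\cap Bq)]-[(B+Bq)/B].
\end{equation}

The ring in the next lemma is a Gabriel localization of $B$.

\begin{lemma}\label{ring}
For $\Phi\subset\Sigma(B)$ let $B_\Phi$ be the set of $q\in Q$ such that $[(B+Bq)/B]$ is supported in $\Phi$. Then $B_\Phi$ is a ring containing $B$. Moreover, $\nu_s(q)\geq0$ for all nonzero $q\in B_\Phi$ and all $s\notin\Phi$.
\end{lemma}

\begin{proof}
Let $q,q'\in B_\Phi$. The inclusion $B+B(q+q')\subset B+Bq+Bq'$ gives $q+q'\in B_\Phi$. Next consider the chain
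$$B\subset B+Bq'\subset B+Bq'+Bqq'.$$
Right multiplication by $q'$ maps $(B+Bq)/B$ onto its second factor. Hence $qq'\in B_\Phi$. The last assertion follows from \eqref{divformula}.
\end{proof}

\subsection{Adjoining a variable}
Let $B'=B[y]$ be a toral algebra obtained from $B$ by adjoining one more variable $y$, and let $\delta=[y,-]$. Then $Q\otimes_BB'=Q[y;\delta]$ is an Ore localization of $B'$. As before, $S$ denotes the set of simple $Q[y;\delta]$-modules. For a $B$-module $N$ put $N[y]=B'\otimes_BN$.

\begin{lemma}\label{step}
The functors $N\mapsto N[y]$ and $N'\mapsto Q\otimes_BN'$ induce an exact sequence
$$0\longrightarrow\Div B\overset{\iota}{\longrightarrow}\Div B'\overset{\pi}{\longrightarrow}\Z[S]\longrightarrow0 .$$
If $N$ is critical, then so is $N[y]$. Thus $\iota$ embeds $\Sigma(B)$ into $\Sigma(B')$.
\end{lemma}

\begin{proof}
Both functors are exact. We have $(W+Ly)^p=\bigoplus_{i\leq p}y^iW^{p-i}$. So for a nonzero finitely generated torsion module $N$ we get $d(N[y])=d(N)+1$ and $e_d(N[y])=e_{d-1}(N)$. Thus $\iota$ is well defined. A negligible $B'$-module has dimension less than $d$, so it contains no copy of $B$ and is torsion over $B$. Thus $\pi$ is well defined. Clearly $\pi\iota=0$. Every simple $Q[y;\delta]$-module is the localization of some $B'/B'f$, so $\pi$ is surjective.

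Let $N$ be critical, and let $w=\sum_{j\leq h}y^j\otimes w_j\in N[y]$ with $w_h\neq0$. Comparing the terms of highest degree in $y$, we find
$$\dim\,(W+Ly)^pw\geq\sum_{i\leq p}\dim W^{p-i}w_h .$$
Hence $e_d(B'w)\geq e_{d-1}(Bw_h)=e_{d-1}(N)=e_d(N[y])$. So $N[y]/B'w$ is negligible and $N[y]$ is critical.

As a $B$-module, $N[y]$ has an increasing filtration with all factors isomorphic to $N$. The class of any nonzero finitely generated $B$-submodule is therefore a positive multiple of $[N]$. Consequently every nonzero submodule of $N[y]$ determines $[N]$, and $\iota$ is injective on $\Sigma(B)$.

Now let $N'$ be a critical $B'$-module. Suppose first that $Q\otimes_BN'=0$, and take a nonzero cyclic $B$-submodule $N\subset N'$. The module $B'N$ is a quotient of $N[y]$. Hence $[N']=[B'N]\leq\iota[N]$, so $[N']\in\iota(\Sigma(B))$.

Suppose next that $Q\otimes_BN'\neq0$. Every proper quotient of $N'$ is torsion over $B$. It follows that $N'$ embeds in $Q\otimes_BN'$. It also follows that $Q\otimes_BN'$ is simple, because each of its nonzero submodules meets $N'$ nontrivially. If another critical module has the same localization, then it too meets $N'$ nontrivially, and so has the same class. Thus $\pi$ maps $\Sigma(B')\setminus\iota(\Sigma(B))$ injectively into $S$. This proves exactness in the middle.
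\end{proof}

The units of $B$ are the monomials $cx^u$ with $c\in L^\times$ and $u\in\Z^n$.

\begin{proposition}\label{sequence}
For every toral algebra $B$ the sequence
$$1\longrightarrow B^\times\longrightarrow Q^{\ab}\overset{\dv_B}{\longrightarrow}\Div B\longrightarrow0$$
is exact.
\end{proposition}

\begin{proof}
For $r=0$ this is unique factorization of Laurent polynomials. To pass from $B$ to $B'$, use the exact sequence
$$1\longrightarrow Q^{\ab}\longrightarrow Q(y;\delta)^{\ab}\overset{\kappa}{\longrightarrow}\Z[S]\longrightarrow0$$
given by Lemma \ref{ore}. The homomorphisms $\dv_B$, $\dv_{B'}$ and the identity of $\Z[S]$ map it to the sequence of Lemma \ref{step}. By the snake lemma, $\dv_B$ and $\dv_{B'}$ have the same kernel and the same cokernel.
\end{proof}

\subsection{Specialization}
We now take $B'=B[t]$ with $t$ central. For $s\in\Sigma(B)$ and $P\in Q(t)^\times$ let $\tilde\nu_s(P)$ be the coefficient of $\iota(s)$ in $\dv_{B[t]}P$. The homomorphism $\tilde\nu_s$ extends $\nu_s$. For commutative $B$ it is the order along $s$ of the content of $P$.

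\begin{lemma}\label{special}
Let $P\in Q[t]$ and $\lambda\in L$ satisfy $P(\lambda)\neq0$. Then $\tilde\nu_s(P)\leq\nu_s(P(\lambda))$ for all $s\in\Sigma(B)$.
\end{lemma}

\begin{proof}
Left multiplication by a nonzero $b\in B$ adds $\nu_s(b)$ to both sides. So we may assume that $P\in B[t]$.

Consider the finitely generated torsion $B[t]$-modules $N$ such that $t-\lambda$ is bijective on the finite dimensional space $Q\otimes_BN$. This class is closed under subquotients. For such $N$, the kernel and the cokernel of $t-\lambda$ on $N$ are finitely generated torsion $B$-modules. Put
$$\chi(N)=[\operatorname{coker}(t-\lambda)]-[\ker(t-\lambda)]\in\Div B .$$
By the snake lemma, $\chi$ is additive. We evaluate it in three cases.

\begin{itemize}
\item[(a)] If $N$ is negligible, then $\chi(N)=0$. Indeed, by additivity we may assume that $t-\lambda$ is either zero or injective on $N$. In the first case the kernel and the cokernel coincide. In the second case the additivity of $e_{d-1}$ shows that the cokernel has dimension at most $d-2$.
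\item[(b)] If $N$ is critical, then $\chi(N)\geq0$. Indeed, the kernel is a submodule of $N$ of dimension less than $d$, so it vanishes.
\item[(c)] If $N$ is critical and $[N]=\iota(s)$, then $\chi(N)=s$. Indeed, let $N_s$ be a critical $B$-module of class $s$. Then $N$ and $N_s[t]$ have a common submodule with negligible quotients. By (a), $\chi(N)=\chi(N_s[t])=s$.
\end{itemize}

Take $N=B[t]/B[t]P$. The cokernel of $t-\lambda$ is the torsion module $B/BP(\lambda)$, so $N$ belongs to our class. Filtering $N$ with critical and negligible factors, we obtain
$$\sum_s\tilde\nu_s(P)\,s\leq\chi(N)\leq[B/BP(\lambda)]=\dv_BP(\lambda).\qedhere$$
\end{proof}

\section{Classification for algebraic tori}

\subsection{Change of the toral algebra}
A skew field can be generated by many toral subalgebras. We show that they all define the same effective divisors, up to finitely many components.

\begin{proposition}\label{change}
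Let $A$ and $B$ be toral $L$-subalgebras of a skew field $Q$ with $\Frac A=\Frac B=Q$. There is a finite set $\Phi\subset\Sigma(B)$ with the following property: if $q\in Q^\times$ and $\dv_Aq\geq0$, then $\nu_s(q)\geq0$ for all $s\in\Sigma(B)\setminus\Phi$.
\end{proposition}

\begin{proof}
In this proof $x_i^{\pm1}$ and $y_j$ denote the generators of $A$. Choose a finite set $\Phi$ such that $B_\Phi$ contains them, and fix $s\notin\Phi$. By Lemma \ref{ring} we have $A\subset B_\Phi$. The functor $N\mapsto N[t]$ is exact, so $B_\Phi\subset B[t]_{\iota(\Phi)}$. Hence the latter ring contains $A[t]$. Applying Lemma \ref{ring} to $B$ and to $B[t]$, we get
\begin{equation}\label{positive}
\nu_s=0\ \text{ on }A^\times,\qquad \tilde\nu_s\geq0\ \text{ on }A[t]\setminus\{0\}.
\end{equation}

Write $q=b^{-1}a$ with $a,b\in A$. We first deform $a$ and $b$ to units. Choose $\alpha\in\Z^n$ and $\beta\in\Z_{>0}^r$ such that the integers $\alpha\cdot u-\beta\cdot v$ are distinct for the finitely many monomials $x^uy^v$ occurring in $a$ or $b$. The formulas
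$$\tau(t)=t,\qquad\tau(x_i)=t^{\alpha_i}x_i,\qquad\tau(y_j)=y_j+t^{-\beta_j}-1$$
define an automorphism $\tau$ of $A[t^{\pm1}]$ which becomes the identity at $t=1$. The lowest term of $\tau(x^uy^v)$ in $t$ is $t^{\alpha\cdot u-\beta\cdot v}x^u$. Hence $\tau(a)$ is a power of $t$ times a polynomial $P_a\in A[t]$ with
$$P_a(0)\in A^\times,\qquad P_a(1)=a .$$
Define $P_b$ in the same way. By \eqref{positive} and Lemma \ref{special} we have $0\leq\tilde\nu_s(P_a)\leq\nu_s(P_a(0))=0$, and likewise for $b$. Thus
\begin{equation}\label{content}
\tilde\nu_s(P_a)=\tilde\nu_s(P_b)=0 .
\end{equation}

Next we use the hypothesis $\dv_Aa\geq\dv_Ab$. For a finitely generated torsion $A$-module $N$ put
$$N^\tau=A[t^{\pm1}]\otimes_{A,\tau}N,\qquad\Theta(N)=Q\otimes_AN^\tau .$$
The first tensor product is taken along $\tau$, and the second along the usual inclusion of $A$. The functor $\Theta$ is exact and takes values in $Q[t^{\pm1}]$-modules of finite length.

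The module $N^\tau$ is the twist of $N[t^{\pm1}]$ by an automorphism, so its dimension is $d(N)+1$. If $N$ is negligible, this is less than $d(A)$. Then $N^\tau$ is torsion over $A$ and $\Theta(N)=0$. Therefore $\Theta$ induces an order preserving homomorphism from $\Div A$ to the Grothendieck group of $Q[t^{\pm1}]$-modules of finite length.

Since $P_a(0)\neq0$, the element $t$ is invertible on $Q[t]/Q[t]P_a$, and this module equals $\Theta(A/Aa)$. The same holds for $b$. The hypothesis now gives $\kappa(P_a)\geq\kappa(P_b)$. By Lemma \ref{ore} there is a polynomial $P\in Q[t]$ with
$$\bar P_a=\bar P_b\,\bar P\quad\text{in }Q(t)^{\ab}.$$

By \eqref{content}, $\tilde\nu_s(P)=0$. The order of vanishing at $t=1$ is a homomorphism $Q(t)^\times\to\Z$. The lowest coefficient of the expansion in $t-1$ is a homomorphism $Q(t)^\times\to Q^\times$. Applying these to the last equality, we see that $P(1)\neq0$ and $\overline{P(1)}=\bar q$ in $Q^{\ab}$. Lemma \ref{special} with $\lambda=1$ gives
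$$\nu_s(q)=\nu_s(P(1))\geq\tilde\nu_s(P)=0 .\qedhere$$
\end{proof}

\subsection{Character lattices}

\begin{theorem}\label{tori}
Let $T$ and $T'$ be algebraic tori over $k$. Then $\D(T)$ and $\D(T')$ are stably isomorphic if and only if $T$ and $T'$ are stably birational. In particular, $\D(T)$ is stably Weyl if and only if $T$ is stably rational.
\end{theorem}

\begin{proof}
The ``if'' part was noted in Section 2. For the converse, multiply $T$ and $T'$ by suitable split tori of positive dimension. We may then assume that $\D(T)_{0,c}\simeq\D(T')_{0,c'}$, and we identify these skew fields.

Let $L/k$ be a finite Galois extension splitting both tori, and let $\Gamma=\Gal(L/k)$. Let $A$ be the polynomial ring in $c$ central variables over the ring of differential operators on $T_L$. Define $B$ in the same way from $T'$ and $c'$. Both are toral $L$-algebras. The ring $Q=L\otimes_k\D(T)_{0,c}$ is a localization of the domain $A$ and has finite dimension over a skew field. Hence $Q=\Frac A$, and similarly $Q=\Frac B$.

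The group $\Gamma$ acts on $Q$ and preserves $A$ and $B$. Twisting a module by an element of $\Gamma$ does not change its dimension. So $\Gamma$ permutes $\Sigma(A)$ and $\Sigma(B)$, and the maps $\dv_A$ and $\dv_B$ are equivariant. The $\Gamma$-modules $A^\times/L^\times$ and $B^\times/L^\times$ are the character lattices $\widehat T$ and $\widehat T'$.

Consider the monoids
$$C_A=\{q\in Q^{\ab}\mid\dv_Aq\geq0\},\qquad C_B=\{q\in Q^{\ab}\mid\dv_Bq\geq0\}.$$
For $g\in C_B$, the monoid $C_B[g^{-1}]$ consists of those $q$ for which $\dv_Bq$ is nonnegative outside $\supp\dv_Bg$. Any finite subset of $\Sigma(B)$ lies in $\supp\dv_Bg$ for some $\Gamma$-invariant $g\in C_B$. To see this, use Proposition \ref{sequence} and multiply the $\Gamma$-conjugates. The same remarks apply to $A$.

By Proposition \ref{change} there is an invariant $g\in C_B$ with $C_A\subset C_B[g^{-1}]$. Apply the proposition again with $A$ and $B$ interchanged, and enlarge the resulting finite set by $\supp\dv_Ag$. We find an invariant $f\in C_A$ with $C_B[g^{-1}]\subset C_A[f^{-1}]$. Choose $j\geq0$ with $fg^j\in C_B$, and put $h=fg^{j+1}$. The monoid $C_B[h^{-1}]$ contains $g^{-1}$ and $f^{-1}$, while $h^{-1}\in C_A[f^{-1}]$. Therefore
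$$C_A[f^{-1}]=C_B[h^{-1}].$$

Let $U$ be the group of invertible elements of this monoid. It consists of the classes whose $A$-divisor is supported in the finite $\Gamma$-set $\Phi_A=\supp\dv_Af$. It also consists of the classes whose $B$-divisor is supported in the finite $\Gamma$-set $\Phi_B=\supp\dv_Bh$. Put $M=U/L^\times$. Proposition \ref{sequence} gives exact sequences of $\Gamma$-lattices
$$0\to\widehat T\to M\to\Z[\Phi_A]\to0,\qquad 0\to\widehat T'\to M\to\Z[\Phi_B]\to0 .$$

The rest is the classical argument of \cite{Vo}. Let $T''$ be the torus with character lattice $M$. The first sequence makes $T''$ a torsor over $T$ under the torus $T_0$ with character lattice $\Z[\Phi_A]$. This torus is a product of Weil restrictions of $\mathbb G_m$. Hence it is rational, and by Hilbert's Theorem 90 the torsor is trivial at the generic point. So $T''$ is birational to $T\times T_0$ and stably birational to $T$. By the second sequence it is also stably birational to $T'$.
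\end{proof}

This proves Theorem \ref{main2}(i).

\begin{remark}
Proposition \ref{sequence} alone gives two sequences of the same shape, with $Q^{\ab}/L^\times$ in the middle and permutation modules of infinite rank on the right. That is not enough: by the Eilenberg swindle, permutation modules of infinite rank absorb all direct summands of permutation lattices. Swan's obstruction for $\Z/47$ is such a summand. Proposition \ref{change} is what allows us to keep the ranks finite.
\end{remark}

\section{Invariants of abelian groups}

\subsection{Proof of Theorem \ref{main1}}
We use two classical facts. The first is the no-name lemma: if $V$ and $V'$ are faithful representations of a finite group $G$, then $V/G$ and $V'/G$ are stably birational \cite{CS2}. The second is due to Lenstra \cite{Le}: for abelian $G$, the field $k(x_g\mid g\in G)^G$ is rational as soon as it is stably rational.

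By Lemma \ref{invariants} and the no-name lemma, (iv) implies (i) and (iii). Each of (i) and (iii) implies (ii). It remains to deduce (iv) from (ii).

Let $V$ be as in (ii), and decompose it into irreducible representations $V_i$. Since $G$ is abelian, the image of $k[G]$ in $\operatorname{End}V_i$ is a field $K_i$, and $V_i\simeq K_i$. Thus $V$ contains the torus $T_0=\prod_iR_{K_i/k}\mathbb G_m$ as an open subset. The group $G$ acts on $T_0$ by translations through an embedding $G\to T_0(k)$. So $V/G$ is birational to the torus $T=T_0/G$.

By Lemma \ref{invariants}, $\D(T)$ is stably Weyl. By Theorem \ref{tori}, $T$ is stably rational, and hence so is $V/G$. The two facts above now give (iv). \qed

\subsection{Cyclic groups over $\QQ$}
Plans \cite{Pl} deduced from Lenstra's criterion that $\QQ(x_g\mid g\in\Z/n)^{\Z/n}$ is rational if and only if $n$ divides
\begin{equation}\label{plans}
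2^2\cdot3^m\cdot5^2\cdot7^2\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31\cdot37\cdot41\cdot43\cdot61\cdot67\cdot71
\end{equation}
for some $m\geq0$. Together with Theorem \ref{main1} this gives the following.

\begin{corollary}\label{cyclic}
Let $\Z/n$ act on $\D_n(\QQ)$ by permuting the $n$ pairs of generators cyclically. If $n$ divides a number of the form \eqref{plans}, then $\D_n(\QQ)^{\Z/n}\simeq\D_n(\QQ)$. Otherwise $\D_n(\QQ)^{\Z/n}$ is not even stably Weyl. The latter happens, for instance, for $n=8$ and $n=47$.
\end{corollary}

\begin{example}\label{eight}
Let $\sigma$ be the automorphism of $A_4(\QQ)$ given by
$$x_1\mapsto x_2\mapsto x_3\mapsto x_4\mapsto-x_1,\qquad\partial_1\mapsto\partial_2\mapsto\partial_3\mapsto\partial_4\mapsto-\partial_1 .$$
It comes from a faithful representation of $\Z/8$. By Theorem \ref{main1}, $\D_4(\QQ)^{\sigma}$ is not stably Weyl.

There is no such example in smaller dimension, for any $G$ and any $k$. Indeed, $V/G$ is birational to $\mathbb P(V)/G\times\mathbb A^1$ by \cite{Mi}. The quotient $\mathbb P^1/G$ is rational by L\"uroth's theorem, and $\mathbb P^2/G$ is rational over $k$ by a theorem of Trepalin \cite{Tr}. So for $\dim V\leq3$ the skew field of invariants is Weyl by Lemma \ref{invariants}.
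\end{example}

\section{$R$-equivalence}
Let $X$ be a projective variety and $K/k$ a field extension. Two points of $X(K)$ are \emph{$R$-equivalent} if they are joined by a chain of $K$-morphisms $\mathbb P^1\to X$ linked at the images of $K$-points. The set of equivalence classes is $X(K)/R$.

A blow-up of a smooth projective variety along a smooth center induces a bijection on these sets \cite[Proposition 10]{CS}. Let $u:X\dashrightarrow Y$ be a rational map of smooth projective varieties. By Hironaka's theorem it becomes a morphism after a sequence of such blow-ups, so it induces a map
$$u_*:X(K)/R\to Y(K)/R .$$
Suppose that a $K$-valued place of $K(X)$ has center $x\in X(K)$. Its center on the blown-up variety lies over $x$. Hence the specialization of the point $u\in Y(K(X))$ at this place represents $u_*(x)$.

\subsection{Presentations and symbols}
A \emph{presentation} of a skew field $Q$ over $X$ is an identification $Q=\Frac F[\partial_1,\ldots,\partial_n]$. Here $F=k(X)$, and the $\partial_j$ are commuting variables acting on $F$ by commuting $k$-derivations, which may be zero. For example, $\D(X)_{m,c}$ has a presentation over $X\times\mathbb P^m$.

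\begin{definition}
Let $K/k$ be a field extension. A \emph{$K$-symbol} on $Q$ consists of a valuation $v:Q^\times\to\Lambda$, trivial on $k$ and with values in an ordered abelian group, and an embedding of graded $k$-algebras of $\gr_vQ$ into the group algebra $K[\Lambda]$. We write the image of the initial form of $q\in Q^\times$ as $\ell(q)e^{v(q)}$, where $\ell(q)\in K^\times$.
\end{definition}

For a nonzero vector $\mathbf a=(a_0,\ldots,a_N)\in Q^{N+1}$ put $v(\mathbf a)=\min_i v(a_i)$. Let $\ell(\mathbf a)\in K^{N+1}$ have the entry $\ell(a_i)$ wherever this minimum is attained, and zero elsewhere. The point $[\ell(\mathbf a)]\in\mathbb P^N(K)$ does not change if $\mathbf a$ is multiplied on the left by an element of $Q^\times$.

On a commutative subfield of $Q$ containing $k$, a symbol defines a $K$-valued place. If all $a_i$ lie in this subfield, then $[\ell(\mathbf a)]$ is the specialization of $[\mathbf a]$. In particular, it satisfies all homogeneous equations over $k$ that $\mathbf a$ satisfies.

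We need three kinds of symbols. Each of them is defined on a domain and extends to its fractions.

\begin{itemize}
\item[(a)] Take a presentation over $X$. For $0\neq p=\sum f_\alpha\partial^\alpha$ let $\deg p$ be the lexicographically largest exponent that occurs, and let $\lc p\in F$ be its coefficient. Then $(-\deg,\lc)$ is an $F$-symbol on $Q$.
\item[(b)] Let $x\in X(k)$ be a smooth point, and expand the functions regular at $x$ in local parameters. The lexicographically smallest exponent and its coefficient define a $k$-symbol $(v_x,\ell_x)$ on $F$ with center $x$. The formulas
$$v(q)=\bigl(-\deg q,\ v_x(\lc q)\bigr),\qquad\ell(q)=\ell_x(\lc q)$$
then define a $k$-symbol on $Q$, with the lexicographic order on the values.
\item[(c)] Let $(v,\ell)$ be a $k$-symbol on $Q$, and let $\gamma\in\Lambda\otimes\QQ$. For $P=\sum q_jt^j\in Q[t]$ put
$$v_\gamma(P)=\min_j\,(v(q_j)+j\gamma),\qquad\ell_\gamma(P)=\sum_{v(q_j)+j\gamma=v_\gamma(P)}\ell(q_j)\,w^j .$$
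This is a $k(w)$-symbol on $Q(t)$. Indeed, the graded ring of $Q[t]$ is $(\gr_vQ)[t]$, and we send $t$ to $we^\gamma$.
\end{itemize}

\subsection{Comparison of two presentations}

\begin{theorem}\label{Requiv}
Suppose that a skew field $Q$ has presentations over smooth projective varieties $X$ and $Y$. Then there are rational maps $u:X\dashrightarrow Y$ and $u':Y\dashrightarrow X$ such that $u_*$ and $u'_*$ are mutually inverse over every extension $K/k$.
\end{theorem}

\begin{proof}
We mark the data of the second presentation with primes, so that $F=k(X)$ and $F'=k(Y)$. Embed $X$ and $Y$ in projective spaces. Let $\mathbf f$ and $\mathbf g$ be vectors of homogeneous coordinates of their generic points, with entries in $F$ and $F'$ respectively. The symbols of type (a) give points
$$u=[\lc\mathbf g]\in Y(F),\qquad u'=[\lc'\mathbf f]\in X(F').$$
These are the required rational maps.

The two presentations extend to presentations of $\Frac(K\otimes_kQ)$ over $X_K$ and $Y_K$, and this does not change $u$ or $u'$. So we may assume that $K=k$. By symmetry it suffices to prove that $u'_*u_*$ is the identity.

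Let $x\in X(k)$, and let $(v,\ell)$ be the symbol of type (b). Then $[\ell(\mathbf f)]=x$. The point $y=[\ell(\mathbf g)]=[\ell_x(\lc\mathbf g)]$ represents $u_*(x)$. The restriction of $(v,\ell)$ to $F'$ is a $k$-valued place with center $y$. Hence $[\ell(\lc'\mathbf f)]$ represents $u'_*u_*(x)$. We have to join this point to $x$.

Choose $q\in Q^\times$ such that $\mathbf p=q\mathbf f$ has entries in $F'[\partial'_1,\partial'_2,\ldots]$. Choose a vector $\beta$ of positive integers such that $\alpha\mapsto\beta\cdot\alpha$ is strictly increasing on the finitely many exponents occurring in $\mathbf p$, ordered lexicographically. Let $\tau:Q\to Q(t)$ be the embedding which fixes $F'$ and sends $\partial'_j$ to $\partial'_j+t^{\beta_j}$. Then
$$\tau(\mathbf p)=\sum_{j=0}^h\mathbf p_jt^j,\qquad\mathbf p_0=q\mathbf f,\qquad\mathbf p_h=\lc'\mathbf p=\lc'q\cdot\lc'\mathbf f .$$
So the two points to be joined are $[\ell(\mathbf p_0)]$ and $[\ell(\mathbf p_h)]$.

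For $\gamma\in\Lambda\otimes\QQ$ let $J(\gamma)$ be the set of indices $j$ at which $v(\mathbf p_j)+j\gamma$ is minimal. The symbol of type (c) gives
$$\ell_\gamma(\tau(\mathbf p))=\sum_{j\in J(\gamma)}\ell(\mathbf p_j)\,w^j .$$
We have $\tau(\mathbf p)=\tau(q)\tau(\mathbf f)$, and $[\tau(\mathbf f)]$ is a point of $X$ over the commutative field $\tau(F)$. Hence the displayed vector defines a point of $X(k(w))$, that is, a morphism $\mathbb P^1\to X$. This morphism sends $0$ to $[\ell(\mathbf p_{\min J(\gamma)})]$ and $\infty$ to $[\ell(\mathbf p_{\max J(\gamma)})]$.

Finally, consider the Newton polygon of the points $(j,v(\mathbf p_j))$ with $\mathbf p_j\neq0$. Let $0=j_0<j_1<\dots<j_l=h$ be the abscissas of its vertices. Let $\gamma_i$ be minus the slope of its $i$-th edge. Then $\min J(\gamma_i)=j_{i-1}$ and $\max J(\gamma_i)=j_i$. The corresponding $l$ rational curves join $[\ell(\mathbf p_0)]$ to $[\ell(\mathbf p_h)]$.
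\end{proof}

The projection $X\times\mathbb P^m\to X$ and a constant section induce inverse bijections on $R$-equivalence classes. Hence Theorem \ref{Requiv} implies Theorem \ref{main2}(ii).

\begin{corollary}\label{unramified}
Let $X$ be a smooth projective variety such that $\D(X)$ is stably Weyl. Then $X(K)/R$ has exactly one element for every $K/k$. Moreover, the maps
$$H^i(k,\mu_n^{\otimes j})\longrightarrow H^i_{\mathrm{nr}}(k(X)/k,\mu_n^{\otimes j})$$
are bijective for all $i$, $j$ and $n$.
\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{main2}(ii) with $Y$ a point. It shows that $X$ has a $k$-point, and that the generic point of $X$ is $R$-equivalent to it over $k(X)$. So the class of the generic point in $\mathrm{CH}_0(X_{k(X)})$ comes from $\mathrm{CH}_0(X)$. By \cite[Theorem 2.11]{Me}, this implies that in every cycle module the group of unramified elements over $k(X)$ is isomorphic to the group of elements over $k$. Galois cohomology is such a module.
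\end{proof}

\begin{example}
Let $G$ be the generalized quaternion group of order $16$ or the group $SL_2(\mathbb F_7)$. Serre constructed a nonconstant unramified cohomological invariant of $G$ over $\QQ$ with coefficients in $\Z/2$ \cite[Section 33]{GMS}. For any faithful representation $V$ over $\QQ$, its value on the generic $G$-torsor is a nonconstant unramified class of $\QQ(V)^G$. By Lemma \ref{invariants} and Corollary \ref{unramified}, the skew field $\D_{\dim V}(\QQ)^G$ is not stably Weyl.
\end{example}

\end{document}
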